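\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathrm N}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Large values of the variance of Gaussian primes across sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variance of the number of Gaussian primes of norm at most $x$ in a random sector of angle $\pi/(2K)$. Rudnick and Waxman conjectured an asymptotic formula for this variance for $1\ll K\ll x^{1-o(1)}$. We prove unconditionally that the conjecture is false in this range. For every fixed $C>0$ it fails, by a constant factor, along a sequence with $K\ge C\log\log x$, and when $K=o(\log\log x)$ it fails by an unbounded factor. Both statements follow from a single lower bound, valid for every large $K$, which consists of the conjectured main term, an explicit lower order term, and an excess produced by low-lying zeros of Hecke $L$-functions. A random model suggests that $\log\log x$ is the exact threshold.
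\end{abstract}

\maketitle

\section{Introduction}

Let $\fa$ be a non-zero ideal of $\Z[i]$, and let $\theta_\fa\in\R/\frac{\pi}{2}\Z$ denote the argument of any of its generators. Hecke \cite{He} proved that the angles $\theta_\fp$ of the prime ideals are equidistributed. To measure how evenly they are spread, one defines, for real $K\ge2$ and $x\ge 2$,
\[
\cN_{K,x}(\theta):=\#\Big\{\fp:\ \N(\fp)\le x,\ \|\theta_\fp-\theta\|\le\frac{\pi}{4K}\Big\},
\]
where $\|\cdot\|$ is the distance to $\frac\pi2\Z$. If $N\sim x/\log x$ is the number of prime ideals of norm at most $x$, then $\cN_{K,x}$ has mean $N/K$, and its variance is
\[
\Var(\cN_{K,x}):=\frac2\pi\int_0^{\pi/2}\Big(\cN_{K,x}(\theta)-\frac NK\Big)^2\dd\theta .
\]
Rudnick and Waxman \cite[Conj.~1.2]{RW} conjectured that
\begin{equation}\label{conj}
\Var(\cN_{K,x})\sim\frac NK\min\Big(1,\,2\,\frac{\log K}{\log N}\Big)\qquad\text{for } 1\ll K\ll N^{1-o(1)}.
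\end{equation}
We read the condition $1\ll K$ in the sense most favourable to the conjecture, namely that $K\to\infty$. For $K\le N^{1/2}$ the prediction is then
\begin{equation}\label{conj2}
\Var(\cN_{K,x})\sim\frac{x}{K(\log x)^2}\cdot 2\log K .
\end{equation}

The conjecture is supported in \cite{RW} by numerical data, by a random matrix model, and by a theorem over function fields. A refinement for smoothed counts, with $K$ a power of $x$, was proposed in \cite{Chen}. Related work treats Gaussian primes in almost all narrow sectors \cite{HLR}, biases in the distribution of their angles \cite{De}, and the variance of the number of lattice points in narrow sectors \cite{LWY}. To our knowledge, \eqref{conj} has been neither proved nor disproved in any part of its range.

In this paper we disprove it. In order to state the result, let $\gamma_0$ denote Euler's constant, and set
\begin{equation}\label{C0}
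C_0:=2(1-\gamma_0)-4\log\pi-\frac23\log2-4\sum_{p\equiv3\,(\mathrm{mod}\,4)}\frac{\log p}{p^2-1}\approx-5.11 .
\end{equation}

\begin{thm}\label{main}
There are absolute constants $c>0$ and $K_0$ with the following property. For all real $K\ge K_0$ and $Y\ge(\log K)^4$, there exists $x$ with $Y/2\le\log\log x\le Y$ such that
\[
\Var(\cN_{K,x})\ge\frac{x}{K(\log x)^2}\left(2\log K+C_0+c\min\Big\{\frac YK\log K,\ (\log Y)^2\Big\}+O\Big(\frac1{(\log K)^2}\Big)\right).
\]
The implied constant is absolute.
\end{thm}

\begin{rem}
No hypothesis on zeros of $L$-functions is made. The proof distinguishes two cases, according to whether the Riemann Hypothesis holds for the relevant Hecke $L$-functions. For this reason $K_0$ is not effective.
\end{rem}

The closest earlier work concerns primes in arithmetic progressions. Fiorilli and Martin \cite{FM} disproved Hooley's conjecture that their variance modulo $q$ is $O(x\log q)$. They showed, for a positive proportion of $q$, that it can be $\gg x\log q\cdot(\log\log x)/q$ when $q$ is slightly smaller than $\log\log x$; see \cite{Ha} for a weighted version. We use three features of their proof: the case distinction just mentioned, Littlewood's method \cite{Li} of aligning zeros by the box principle, and the idea of aligning the zeros of only a part of the family. On their own, these give a lower bound with an unspecified constant, which contradicts an asymptotic formula only below a \emph{small} multiple of $\log\log x$.

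To reach every multiple of $\log\log x$, the characters that are not aligned must still contribute their full share of the main term, and they must do so at the same value of $x$. De la Bret\`eche and Fiorilli \cite{BF} showed how to retain such a main term by positivity in the explicit formula, provided that the primes are counted with an even weight whose Fourier transform is non-negative. The sharp cut-off in \eqref{conj} is not of this kind. It produces terms that are odd in $\log x$ and have no definite sign. We control these terms with a one-sided recurrence lemma (Lemma~\ref{recurrence}), which is the main new ingredient.

Let $R(K,x)$ denote the ratio of the left-hand side of \eqref{conj} to its right-hand side. Theorem~\ref{main} has the following consequence.

\begin{cor}\label{disproof}
The conjecture \eqref{conj} is false. More precisely:
\begin{enumerate}
\item There is an absolute constant $c'>0$ such that, for any fixed $C>0$ and every sufficiently large $K$, there exists $x$ with
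\[
C\log\log x\le K\le 2C\log\log x\qquad\text{and}\qquad R(K,x)\ge1+\frac{c'}{C}.
\]
\item If $Y(K)/K\to\infty$ as $K\to\infty$, then there are $x_K$ with $\log\log x_K\asymp Y(K)$ such that $R(K,x_K)\to\infty$.
\end{enumerate}
\end{cor}

\begin{rem}
We expect, but do not prove, that this range cannot be enlarged. If the zeros had independent random phases, the variance would be essentially an average of $K$ independent squares. It would then deviate from its mean by a fixed proportion with probability exponentially small in $K$, while only about $\log x$ independent trials occur up to $x$. This is the heuristic of Fiorilli \cite{Fi} for arithmetic progressions. It suggests that the lower limit in \eqref{conj} should read $K/\log\log x\to\infty$. In particular, our results say nothing against \eqref{conj} when $K$ is a power of $x$.
\end{rem}

The paper is organized as follows. In Section~\ref{background} we express the variance through Hecke characters and their zeros. In Section~\ref{diagonal} we compute the diagonal contribution, which gives $2\log K+C_0$. Section~\ref{one-sided} contains the recurrence lemma. In Section~\ref{large} we produce large values under the Riemann Hypothesis, and in Section~\ref{proof} we remove this hypothesis and prove Theorem~\ref{main}. Corollary~\ref{disproof} is deduced in Section~\ref{failure}.

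\section{Background}\label{background}

\subsection{Hecke Characters and the Variance}
For $k\ge1$ let $\Xi_k(\fa):=e^{4ik\theta_\fa}$ and $L(s,\Xi_k):=\sum_\fa\Xi_k(\fa)\N(\fa)^{-s}$. By the work of Hecke (see \cite[\S4.1]{RW}), the function
\[
\pi^{-s}\,\Gamma(s+2k)\,L(s,\Xi_k)
\]
is entire of order one and invariant under $s\mapsto1-s$. Since $\theta_{\overline\fa}=-\theta_\fa$, the Dirichlet series $L(s,\Xi_k)$ has real coefficients. The same symmetry shows that
\[
S_k(x):=\sum_{\N(\fp)\le x}\Xi_k(\fp)\qquad\text{and}\qquad\psi_k(x):=\sum_{\N(\fa)\le x}\Lambda(\fa)\Xi_k(\fa)
\]
are real. Here $\Lambda(\fp^r)=\log\N(\fp)$, and $\Lambda$ vanishes on ideals that are not prime powers.

We introduce the weights
\[
w_k:=2K\,\frac{\sin^2(\pi k/K)}{(\pi k)^2},\qquad k\ge1 .
\]
They are the Fourier coefficients of a triangle function:
\begin{equation}\label{triangle}
\sum_{k\ge1}w_k\cos(4k\theta)=\max\Big(0,\,1-\frac{2K}{\pi}\|\theta\|\Big)-\frac1K .
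\end{equation}
We will use that
\begin{equation}\label{weights}
\sum_{k\ge1}w_k=1-\frac1K,\qquad w_k\le\min\Big(\frac2K,\frac K{k^2}\Big),\qquad w_k\ge\frac1{2K}\ \text{ for } k\le\frac K2 .
\end{equation}
The coefficient of $e^{\pm4ik\theta}$ in the Fourier series of $\cN_{K,x}$ is $S_k(x)\sin(\pi k/K)/(\pi k)$. Parseval's identity therefore gives
\begin{equation}\label{parseval}
\Var(\cN_{K,x})=\frac{x}{K(\log x)^2}\,V(\log x),
\end{equation}
where
\[
V(u):=\sum_{k\ge1}w_kP_k(u)^2,\qquad P_k(u):=u\,e^{-u/2}S_k(e^u).
\]
Throughout the paper $K$ is sufficiently large, $Y\ge(\log K)^4$, and
\begin{equation}\label{defM}
U:=e^Y,\qquad M:=\sup_{\sqrt U\le u\le U}V(u).
\end{equation}
Note that $K^2\le\sqrt U$. By \eqref{parseval}, Theorem~\ref{main} amounts to a lower bound for $M$.

From here until the end of Section~\ref{large} we assume GRH, by which we mean the Riemann Hypothesis for all $L(s,\Xi_k)$ with $k\ge1$. Implied constants there are absolute. Sums over $\gamma$ run over the non-trivial zeros $\rho=\frac12+i\gamma$ of $L(s,\Xi_k)$, counted with multiplicity. This multiset is invariant under $\gamma\mapsto-\gamma$.

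\subsection{Counting Zeros}
For $s=\frac12+a+it$ with $a\ge\frac12$, the Hadamard factorization \cite[Thm.~5.6]{IK} gives
\begin{equation}\label{hadamard}
\sum_\gamma\frac{a}{a^2+(t-\gamma)^2}=-\log\pi+\re\frac{\Gamma'}{\Gamma}(s+2k)+\re\frac{L'}{L}(s,\Xi_k).
\end{equation}
When $a\ge1$ the right-hand side equals $\log|s+2k|+O(1)$.

\begin{lem}\label{count}
There is an absolute constant $T_0$ such that for all $k\ge1$, $t\in\R$ and $T\ge T_0$,
\begin{align}
\#\{\gamma:|\gamma-t|\le1\}&\ll\log(2k+|t|),\label{upper}\\
\#\{\gamma:1\le|\gamma|\le T\}&\gg T\log(k+T).\label{lower}
\end{align}
\end{lem}

\begin{proof}
The first bound is \eqref{hadamard} with $a=1$. For the second, let $A$ be a large absolute constant and let $a\ge A$. Taking $t=0$, we have
\[
\sum_\gamma\frac a{a^2+\gamma^2}=\log(k+a)+O(1).
\]
By \eqref{upper}, the zeros with $|\gamma|<1$ contribute $O(a^{-1}\log2k)$, and those with $|\gamma|>Aa$ contribute $O(A^{-1}\log(2k+Aa))$. If $A$ is large enough, the remaining zeros therefore contribute at least $\frac12\log(k+a)$. Each of them contributes at most $1/a$. This proves \eqref{lower} with $T=Aa$ and $T_0=A^2$.
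\end{proof}

In particular, $\sum_\gamma|\rho|^{-2}\ll\log2k$.

\subsection{The Explicit Formula}
Let $F$ be holomorphic on the strip $\frac14\le\re s\le2$, apart from a possible simple pole at $s=1$ with residue $\kappa$. Suppose that $|F(s)|\le D|s|^{-2}$ whenever $\re s=\frac14$ or $|\im s|\ge1$. Under GRH one has $\frac{L'}L(\frac14+it,\Xi_k)\ll\log(2k+|t|)$, by \cite[Prop.~5.7]{IK}. Moving the contour to $\re s=\frac14$ in the usual way, we obtain
\begin{equation}\label{EF}
\frac1{2\pi i}\int_{(2)}-\frac{L'}L(s,\Xi_k)F(s)e^{su}\dd s
=-\kappa\frac{L'}L(1,\Xi_k)e^u-\sum_\gamma F(\rho)e^{\rho u}+O\big(De^{u/4}\log2k\big).
\end{equation}

In order to work with absolutely convergent sums over zeros, we smooth $P_k$ slightly. For $m\in\{2,3\}$ and $U^{-1/2}\le\varepsilon\le\frac13$, let $\phi$ be the $m$-fold convolution of the uniform probability density on $[-\varepsilon,\varepsilon]$. It is supported in $[-1,1]$, and
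\[
h(t):=\int_\R\phi(v)e^{itv}\dd v=\Big(\frac{\sin\varepsilon t}{\varepsilon t}\Big)^m .
\]
For all real $u$ we define
\begin{equation}\label{defQ}
Z_k(u):=\sum_\gamma h(\gamma)\frac{e^{i\gamma u}}{\rho},\qquad Q(u):=\sum_{k\le K^2}w_kZ_k(u)^2 .
\end{equation}
The functions $Z_k$ are real, by the symmetry of the zeros.

\begin{lem}\label{transfer}
For $\sqrt U+1\le u\le U-1$, we have $Q(u)^{1/2}\le M^{1/2}+O(YU^{-1/2})$.
\end{lem}

\begin{proof}
Let $k\le K^2$, $u\ge\sqrt U$ and $x=e^u$, so that $k\le u$. We first compare $S_k$ with $\psi_k$. Under GRH one has $\psi_{2k}(y)\ll y^{1/2}(\log ky)^2$ for $y\ge2$, by \cite[Thm.~5.15]{IK}. Hence the squares of prime ideals contribute $O(x^{1/4}u^2)$ to $\sum_{1<\N(\fa)\le x}\Lambda(\fa)\Xi_k(\fa)/\log\N(\fa)$. Higher powers contribute $O(x^{1/3}u)$. By partial summation,
\[
S_k(x)=\frac{\psi_k(x)}{u}+\int_{\log2}^u\frac{\psi_k(e^v)}{v^2}\dd v+O(x^{1/3}u).
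\]
Formula \eqref{EF} with $F(s)=s^{-2}$ gives $\int_0^v\psi_k(e^t)\dd t\ll e^{v/2}\log2k$. After an integration by parts, the integral above is thus $O(e^{u/2}u^{-2}\log2k)$. It follows that
\[
P_k(u)=e^{-u/2}\psi_k(e^u)+O\Big(\frac{\log u}{u}\Big).
\]
Next we apply \eqref{EF} with
\[
F(s)=\frac1s\left(\frac{\sinh(\varepsilon(s-\frac12))}{\varepsilon(s-\frac12)}\right)^m,\qquad D\ll\varepsilon^{-3}\le u^3 .
\]
By Mellin inversion, the left-hand side of \eqref{EF} is then $\int\psi_k(e^{u+v})e^{-v/2}\phi(v)\dd v$. For $u$ as in the statement, we deduce that
\[
Z_k(u)=-\int_{-1}^1P_k(u+v)\phi(v)\dd v+O(YU^{-1/2}).
\]
The lemma follows from Minkowski's inequality, since $\phi$ is a probability density and $\sum_kw_k\le1$.
\end{proof}

\section{Computing the Diagonal Term}\label{diagonal}

In this section we take $m=2$ and $\varepsilon=1/K$. When the squares in \eqref{defQ} are expanded, the pairs consisting of a zero and itself contribute
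\[
\mu:=\sum_{k\le K^2}w_k\sum_\gamma\frac{h(\gamma)^2}{\frac14+\gamma^2}.
\]
This is an unscaled one-level density for the family $\{\Xi_k\}$. We evaluate it as one does the one-level densities in \cite{Wa} and \cite[\S5]{DDW}. The average over $k$ localizes the sum over primes near the axes. Powers of split primes are repelled from the axes, so only the inert and ramified primes remain.

\begin{lem}\label{mean}
We have $\mu=2\log K+C_0+O(K^{-1/2}\log K)$, where $C_0$ is given by \eqref{C0}.
\end{lem}

\begin{proof}
Since $1-h(\gamma)^2\ll\min(1,\gamma^2/K^2)$, the bound \eqref{upper} shows that replacing $h$ by $1$ changes $\mu$ by $O(K^{-1}\log K)$. By \eqref{weights}, so does the inclusion of the terms $k>K^2$. We then use \eqref{hadamard} at $s=1$, together with $\frac{\Gamma'}\Gamma(1+2k)=\log2k+O(1/k)$, and find that
\begin{equation}\label{mu1}
\mu=2\sum_{k\ge1}w_k\Big(\log\frac{2k}\pi+\frac{L'}L(1,\Xi_k)\Big)+O\Big(\frac{\log K}K\Big).
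\end{equation}

The sum $\sum_kw_k\log(k/K)$ is a Riemann sum of mesh $1/K$ for
\[
2\int_0^\infty\Big(\frac{\sin\pi t}{\pi t}\Big)^2\log t\dd t=1-\gamma_0-\log2\pi .
\]
This value is obtained by differentiating $\int_0^\infty t^{s-1}\sin^2t\dd t=-2^{-s-1}\Gamma(s)\cos\frac{\pi s}2$ at $s=-1$. The integrand has total variation $O(\log K)$ on $[1/K,\infty)$, and the interval $(0,1/K)$ contributes $O(K^{-1}\log K)$. Hence
\begin{equation}\label{mu2}
\sum_{k\ge1}w_k\log\frac{2k}\pi=\log K+1-\gamma_0-2\log\pi+O\Big(\frac{\log K}K\Big).
\end{equation}

For the second term in \eqref{mu1}, we apply \eqref{EF} with $F(s)=1/(s(s-1))$ and $e^u=K$. After division by $K$, this gives for every $k\ge1$
\[
-\frac{L'}L(1,\Xi_k)=\sum_{\N(\fa)\le K}\frac{\Lambda(\fa)}{\N(\fa)}\Big(1-\frac{\N(\fa)}K\Big)\cos(4k\theta_\fa)+O\Big(\frac{\log2k}{\sqrt K}\Big).
\]
We multiply by $w_k$ and sum over $k$ using \eqref{triangle}. The term $-1/K$ in \eqref{triangle} contributes $O(K^{-1}\log K)$. If $\theta_\fa\ne0$, then both coordinates of a generator of $\fa$ are non-zero integers. Hence, as in \cite[Lem.~2.1]{RW},
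\[
\|\theta_\fa\|\ge\N(\fa)^{-1/2}\ge K^{-1/2}>\frac{\pi}{2K},
\]
and the triangle function vanishes at $\theta_\fa$. If $\theta_\fa=0$, then $\fa$ is generated by a rational integer. The prime powers with this property are $(p)^r$ with $p\equiv3\pmod4$, and $(1+i)^{2r}$. Therefore
\begin{equation}\label{mu3}
\sum_{k\ge1}w_k\frac{L'}L(1,\Xi_k)=-\sum_{p\equiv3\,(\mathrm{mod}\,4)}\frac{2\log p}{p^2-1}-\frac{\log2}3+O\Big(\frac{\log K}{\sqrt K}\Big).
\end{equation}
Inserting \eqref{mu2} and \eqref{mu3} into \eqref{mu1} proves the lemma.
\end{proof}

\section{A One-Sided Recurrence Lemma}\label{one-sided}

If $u_1$ and $u_2$ are independent uniform points of a set $B$, then $\cos(\lambda(u_1-u_2))$ has non-negative mean for every $\lambda$, and $\sin(\lambda(u_1-u_2))$ has mean zero. However, $u_1-u_2$ takes both signs, whereas $Q(u)$ is related to the primes only for $u>0$. The following lemma shows that positivity essentially survives when we insist that $u_1>u_2$. Its proof is an energy increment argument.

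For a set $B\subset\R$ of finite positive measure $|B|$, we write
\[
y_B(\lambda):=\frac1{|B|}\int_Be^{i\lambda u}\dd u .
\]
We denote by $B^-$ and $B^+$ the parts of $B$ to the left and to the right of a point that divides it into two sets of equal measure.

\begin{lem}\label{recurrence}
Let $j$ run through a countable set, and let $\lambda_j\in\R$, $t_j\in[-\frac12,\frac12]$ and $a_j\ge0$, with $W:=\sum_ja_j<\infty$. Set
\[
f(u):=\sum_ja_j\big(\cos(\lambda_ju)+t_j\sin(\lambda_ju)\big).
\]
Let $B_0\subset\R$ have finite positive measure, and let $r\ge1$ be an integer. Then there is a set $B\subseteq B_0$ with $|B^\pm|\ge2^{-r}|B_0|$ such that
\[
\frac1{|B^+||B^-|}\int_{B^+}\int_{B^-}f(u_+-u_-)\dd u_-\dd u_+\ \ge\ \frac12\sum_ja_j|y_B(\lambda_j)|^2-\frac{3W}{2r}.
\]
\end{lem}

\begin{proof}
For any $B$ put $d_B:=\frac12(y_{B^+}-y_{B^-})$, so that $y_{B^\pm}=y_B\pm d_B$. Define
\[
\mathcal E(B):=\sum_ja_j|y_B(\lambda_j)|^2,\qquad\mathcal D(B):=\sum_ja_j|d_B(\lambda_j)|^2 .
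\]
We have $0\le\mathcal E(B)\le W$, and the parallelogram law gives
\[
\tfrac12\big(\mathcal E(B^+)+\mathcal E(B^-)\big)=\mathcal E(B)+\mathcal D(B).
\]
Starting from $B_0$, let $B_{\ell+1}$ be whichever of $B_\ell^+$ and $B_\ell^-$ has the larger value of $\mathcal E$. Then $\mathcal E(B_{\ell+1})\ge\mathcal E(B_\ell)+\mathcal D(B_\ell)$. Consequently $\mathcal D(B_\ell)\le W/r$ for some $0\le\ell<r$, and we take $B=B_\ell$.

Write $y=y_B(\lambda_j)$ and $d=d_B(\lambda_j)$. The $j$-th term of $f(u)$ is $a_j\re\big((1-it_j)e^{i\lambda_ju}\big)$. Its mean over $u=u_+-u_-$ is $a_j$ times
\begin{align*}
\re\Big((1-it_j)(y+d)\overline{(y-d)}\Big)&=|y|^2-|d|^2+2t_j\im(d\,\overline y)\\
&\ge|y|^2-|d|^2-|y||d|\ \ge\ \tfrac12|y|^2-\tfrac32|d|^2 .
\end{align*}
Summing over $j$ completes the proof.
\end{proof}

\section{Large Values under GRH}\label{large}

We now prove two lower bounds for the quantity $M$ defined in \eqref{defM}. The first keeps the full diagonal term, and it is the one needed for Corollary~\ref{disproof}.

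\begin{prop}\label{low-zeros}
Assume GRH. There is an absolute constant $c_1>0$ such that
\[
M\ge2\log K+C_0+c_1\min\Big\{\frac YK\log K,\ (\log K)^2\Big\}+O\Big(\frac1{(\log K)^2}\Big).
\]
\end{prop}

\begin{proof}
We take $m=2$ and $\varepsilon=1/K$, so that $h\ge0$. By \eqref{upper}, we have $Z_k(u)\ll(\log K)^2$ for $k\le K^2$, and hence
\begin{equation}\label{trivial}
Q(u)\ll(\log K)^4\le Y\qquad\text{for all } u\in\R.
\end{equation}

\emph{Step 1: restricting to close pairs of zeros.} Consider the probability density
\[
\omega(v):=\frac1{12\pi}\Big(\frac{\sin(v/12)}{v/12}\Big)^2,\qquad\text{for which}\qquad\int_\R\omega(v)e^{i\lambda v}\dd v=\max(0,1-6|\lambda|).
\]
For two zeros $\rho=\frac12+i\gamma$ and $\rho'=\frac12+i\gamma'$ we have
\[
\frac1{\rho\,\overline{\rho'}}=\frac{\frac14+\gamma\gamma'-\frac i2(\gamma-\gamma')}{|\rho|^2|\rho'|^2}.
\]
Expanding $Z_k^2=Z_k\overline{Z_k}$ and taking real parts, we obtain
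\begin{equation}\label{Qf}
\int_\R Q(u+v)\omega(v)\dd v=\mu+f(u),\qquad f(u)=\sum_ja_j\big(\cos(\lambda_ju)+t_j\sin(\lambda_ju)\big).
\end{equation}
Here $j=(k,\gamma,\gamma')$, where $k\le K^2$ and $(\gamma,\gamma')$ is an ordered pair of distinct members of the multiset of ordinates for $L(s,\Xi_k)$, with $|\gamma-\gamma'|<\frac16$. A multiple zero thus gives pairs with $\gamma=\gamma'$. The data attached to $j$ are
\[
\lambda_j=\gamma-\gamma',\qquad
a_j=w_k\,h(\gamma)h(\gamma')\,\frac{\frac14+\gamma\gamma'}{|\rho|^2|\rho'|^2}\,(1-6|\lambda_j|),\qquad
t_j=\frac{\lambda_j/2}{\frac14+\gamma\gamma'} .
\]
Since $\gamma\gamma'\ge-\lambda_j^2/4$, we have $\frac14+\gamma\gamma'>\frac16$. Hence $a_j\ge0$ and $|t_j|\le\frac12$. Moreover $\frac14+\gamma\gamma'\le|\rho||\rho'|$, so that by \eqref{upper},
\begin{equation}\label{mass}
W=\sum_ja_j\ll\sum_{k\le K^2}w_k\sum_{n\ge0}\frac{(\log(2k+n))^2}{1+n^2}\ll(\log K)^2 .
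\end{equation}

\emph{Step 2: aligning the low-lying zeros of a subfamily.} Let $\delta>0$ be a small absolute constant. Let $\mathcal A$ be any set of $\lfloor\delta\min(K,Y/\log K)\rfloor$ integers in $(K/4,K/2]$. Since $K$ is large and $Y\ge(\log K)^4$, we have $\#\mathcal A\gg\min(K,Y/\log K)$.

Call an ordinate $\gamma$ \emph{marked} if it belongs to $L(s,\Xi_k)$ with $k\in\mathcal A$ and $|\gamma|\le T_0$. By \eqref{upper}, the number $n$ of marked ordinates is $O(\delta Y)$. We fix $\delta$ so small that $8^n\le U^{1/10}$. Divide $\R/2\pi\Z$ into eight equal arcs. By the box principle there is a set
\[
B_0\subseteq[0,U/2],\qquad|B_0|\ge\tfrac12U^{9/10},
\]
such that for each marked $\gamma$, the point $\gamma u$ stays in a single arc as $u$ ranges over $B_0$.

If both ordinates in $j$ are marked, then $\lambda_ju$ stays in an arc of length $\pi/2$. Thus $|y_B(\lambda_j)|^2\ge\frac12$ for every $B\subseteq B_0$ of positive measure.

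By \eqref{lower}, each $k\in\mathcal A$ has $\gg\log K$ marked ordinates. Some interval of length $\frac1{12}$ therefore contains $\gg\log K$ of them. These give $\gg(\log K)^2$ indices $j$. For each such index we have $w_k\ge1/(2K)$, $h(\gamma)h(\gamma')\gg1$ and $1-6|\lambda_j|\ge\frac12$, so that $a_j\gg1/K$. Consequently, for every $B\subseteq B_0$ of positive measure,
\begin{equation}\label{gain}
\sum_ja_j|y_B(\lambda_j)|^2\gg\frac{\#\mathcal A}{K}(\log K)^2\gg\min\Big\{\frac YK\log K,\ (\log K)^2\Big\}.
\end{equation}

\emph{Step 3: averaging.} We apply Lemma~\ref{recurrence} to $f$ and $B_0$ with $r=\lfloor Y/10\rfloor$. The resulting set $B$ satisfies $|B^\pm|\ge\frac12U^{4/5}$. By \eqref{mass} we also have $W/r\ll(\log K)^{-2}$.

Let $u_+$, $u_-$ and $v$ be independent random variables, with $u_\pm$ uniform on $B^\pm$ and $v$ of density $\omega$. Put $u=u_+-u_-+v$. By \eqref{Qf}, \eqref{gain} and Lemma~\ref{recurrence},
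\begin{equation}\label{EQlower}
\mathbb E\,Q(u)\ge\mu+c_1\min\Big\{\frac YK\log K,\ (\log K)^2\Big\}+O\Big(\frac1{(\log K)^2}\Big).
\end{equation}

On the other hand, $u_+-u_-$ lies in $[0,U/2]$ and has density at most $1/|B^+|\le2U^{-4/5}$. It is therefore smaller than $3\sqrt U$ with probability $O(U^{-3/10})$. Also $|v|>\sqrt U$ with probability $O(U^{-1/2})$. Outside these two events, $u$ lies in the range of Lemma~\ref{transfer}. Together with \eqref{trivial}, that lemma gives $Q(u)\le M+O(Y^{3/2}U^{-1/2})$. On the two exceptional events we use \eqref{trivial} alone. Thus
\[
\mathbb E\,Q(u)\le M+O(U^{-1/4}).
\]
The proposition follows upon comparing this with \eqref{EQlower} and applying Lemma~\ref{mean}.
\end{proof}

When $K$ is much smaller than $Y$, one gains more by aligning high zeros as well. This is Littlewood's argument, carried out for many characters at once as in \cite{FM}.

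\begin{prop}\label{high-zeros}
Assume GRH, and suppose that $K\le Y^{1/4}$. Then $M\gg(\log Y)^2$.
\end{prop}

\begin{proof}
Let $T=Y^{1/4}$, and take $m=3$ and $\varepsilon=1/T$. For every $k\le K/2$,
\[
Z_k(\varepsilon)-Z_k(-\varepsilon)=2\sum_\gamma\frac{h(\gamma)\,\gamma\sin(\varepsilon\gamma)}{\frac14+\gamma^2}.
\]
Since $m$ is odd, all terms are non-negative. Those with $1\le|\gamma|\le T$ are $\gg\varepsilon$. By \eqref{lower}, it follows that
\begin{equation}\label{jump}
Z_k(\varepsilon)-Z_k(-\varepsilon)\gg\log Y .
\end{equation}

By \eqref{upper}, the functions $L(s,\Xi_k)$ with $k\le K/2$ have $n\ll Y^{3/4}\log Y$ ordinates with $|\gamma|\le T^2$ in total. Divide $\R/2\pi\Z$ into $\lceil2\pi T\rceil$ equal arcs, and note that $\lceil2\pi T\rceil^n\le U^{1/10}$. As before, there is a subset of $[0,U/2]$ of measure at least $\frac12U^{9/10}$ on which each of the $n$ phases stays in a single arc. Taking the difference of two distant points of this set, we find $u\in[2\sqrt U,U/2]$ with $|e^{i\gamma u}-1|\le1/T$ for all $n$ ordinates. For $k\le K/2$ we then have
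\[
Z_k(u\pm\varepsilon)-Z_k(\pm\varepsilon)\ll\frac1T\sum_{|\gamma|\le T^2}\frac1{|\rho|}+\sum_{|\gamma|>T^2}\frac{T^3}{\gamma^4}\ll\frac{(\log Y)^2}{T}.
\]
By \eqref{jump}, this implies that $Z_k(u+\varepsilon)^2+Z_k(u-\varepsilon)^2\gg(\log Y)^2$. Summing over $k\le K/2$ and using \eqref{weights}, we get
\[
Q(u+\varepsilon)+Q(u-\varepsilon)\gg(\log Y)^2 .
\]
Lemma~\ref{transfer} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

It remains to treat the case where GRH fails. A single zero off the critical line then suffices for all large $K$, because a fixed character $\Xi_k$ occurs in $V$ with weight at least $1/(2K)$ as soon as $K\ge2k$. To localize the resulting large values, we remove all other zeros from the explicit formula by a device familiar from the work of Pintz \cite{Pi}.

\begin{lem}\label{off-line}
Fix $k\ge1$, and suppose that $L(s,\Xi_k)$ has a zero $\rho_0$ with $\beta:=\re\rho_0>\frac12$. Then for every sufficiently large $U$ there exists $u\in[U/8,U]$ with $|P_k(u)|\gg e^{(\beta-1/2)U/4}$. The constants depend on $k$ and $\rho_0$.
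\end{lem}

\begin{proof}
Let $\nu$ be the multiplicity of $\rho_0$, and set
\[
g(s):=\frac{e^{s^2}L(s,\Xi_k)}{(s-\rho_0)^\nu},\qquad G(t):=\frac1{2\pi i}\int_{(2)}g(s)e^{st}\dd s .
\]
The function $g$ is entire, decays rapidly in every vertical strip, and satisfies $g(\rho_0)\ne0$. Moving the contour to $\re s=\pm4$ shows that $G(t),G'(t)\ll e^{-4|t|}$. The only pole of $g(s)\frac{L'}L(s,\Xi_k)$ is a simple one at $\rho_0$. Moving the contour to $\re s=0$, we thus obtain for $v\ge0$
\begin{align*}
\int_0^\infty\psi_k(e^t)G'(v-t)\dd t&=\sum_\fa\Lambda(\fa)\Xi_k(\fa)G(v-\log\N(\fa))\\
&=\frac1{2\pi i}\int_{(2)}-\frac{L'}L(s,\Xi_k)g(s)e^{sv}\dd s=-\nu g(\rho_0)e^{\rho_0v}+O(1).
\end{align*}
Since $\psi_k(e^t)\ll e^t$, the range $|t-v|>v/2$ contributes $O(1)$ to the first integral. Taking $v=U/2$, we conclude that $|\psi_k(e^t)|\gg e^{\beta t}$ for some $t\in[U/4,3U/4]$.

By partial summation,
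\[
|\psi_k(e^t)|\le2t\max_{u\le t}|S_k(e^u)|+O(e^{t/2}).
\]
Hence $|S_k(e^u)|\gg e^{\beta t}/t$ for some $u\le t$. The trivial bound $|S_k(e^u)|\le2e^u$ forces $u\ge t/2\ge U/8$ once $U$ is large. For this $u$ we have $|P_k(u)|\gg e^{(\beta-1/2)t}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{parseval} and \eqref{defM}, it suffices to show that
\begin{equation}\label{goal}
M\ge2\log K+C_0+c\min\Big\{\frac YK\log K,\ (\log Y)^2\Big\}+O\Big(\frac1{(\log K)^2}\Big).
\end{equation}
Indeed, we may then take $x=e^u$ for any $u\in[\sqrt U,U]$ with $V(u)\ge M-(\log K)^{-2}$.

Suppose first that GRH holds. If $K>Y^{1/4}$, then $(\log K)^2\ge\frac1{16}(\log Y)^2$, and \eqref{goal} follows from Proposition~\ref{low-zeros}. If $K\le Y^{1/4}$, then $2\log K+C_0\le\log Y$, and \eqref{goal} follows from Proposition~\ref{high-zeros}.

Now suppose that GRH fails. By the functional equation, some $L(s,\Xi_k)$ has a zero with real part $\beta>\frac12$. We fix this $k$ and this zero, and take $K_0\ge2k$. By \eqref{weights} and Lemma~\ref{off-line},
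\[
M\gg K^{-1}e^{(\beta-1/2)U/2}\ge U^{-1}e^{(\beta-1/2)U/2}.
\]
The right-hand side of \eqref{goal} is $O(\log U)$, and $U\ge K\ge K_0$. Thus \eqref{goal} holds when $K_0$ is large enough.
\end{proof}

\section{Failure of the Conjecture}\label{failure}

In this section we prove Corollary~\ref{disproof}. For the value of $x$ given by Theorem~\ref{main} we have $K\le\log x$. As $K\to\infty$, the right-hand side of \eqref{conj} is therefore asymptotic to that of \eqref{conj2}, and
\begin{equation}\label{ratio}
R(K,x)\ge(1+o(1))\left(1+\frac c2\min\Big\{\frac YK,\ \frac{(\log Y)^2}{\log K}\Big\}\right).
\end{equation}

For the first assertion we take $Y=K/C$, which is admissible for large $K$. The condition $Y/2\le\log\log x\le Y$ becomes $C\log\log x\le K\le2C\log\log x$. For large $K$ the minimum in \eqref{ratio} equals $1/C$, and we obtain $R(K,x)\ge1+c/(3C)$.

For the second assertion we take $Y=Y(K)$. The minimum in \eqref{ratio} is then eventually at least $\min\{Y(K)/K,\log K\}$, which tends to infinity. \qed

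\end{document}
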